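\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\To}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cconv}{\overline{\operatorname{conv}}}

\begin{document}

\title{Dual balls with only two weak$^\ast$ homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that many nonseparable Banach spaces have an equivalent norm
for which the only weak$^\ast$ homeomorphisms of the dual ball are
$\pm\mathrm{id}$. This holds for all nonseparable weakly compactly
generated spaces, for $\ell_1(\Gamma)$ and $\ell_\infty$, and for every
space of regular uncountable density with a fundamental biorthogonal
system. We also extend Avil\'es' theorem on automatic norm continuity
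to all nonseparable spaces with a weak$^\ast$ Kadec dual norm.
\end{abstract}

\maketitle

\section{Introduction}

We study how far the weak$^\ast$ homeomorphisms of a dual ball can be
from linear isometries. For a separable infinite dimensional space they
can be very far: whatever the norm, some of them are not norm
continuous \cite[Proposition 1]{A}. Avil\'es \cite{A} discovered that
they are all norm continuous for a class $\mathcal E$ of nonseparable
spaces. His examples are the uncountable $c_0$-sums and $\ell_p$-sums
($1<p<\infty$) of separable spaces that have the dual Kadec-Klee
property, and finite $\ell_1$-sums of these. He also showed that the
conclusion fails for $\ell_1(\Gamma)$ and can be destroyed by renorming.

We show that renorming can also create this property, in the strongest
possible form and in a much larger class of spaces. All spaces are real.
A biorthogonal system $(e_\alpha,e_\alpha^\ast)$ is \emph{fundamental}
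if the $e_\alpha$ span a dense subspace.

\begin{theorem}\label{main}
Let $X$ be a Banach space of uncountable density $\kappa$ with a
fundamental biorthogonal system. Assume one of the following:
\begin{enumerate}
\item[(a)] $\kappa$ is regular;
\item[(b)] $X$ is an $\ell_1$-sum of one or more spaces with strictly
convex dual norms;
\item[(c)] $X$ is a subspace of $\ell_\infty(\nu)$ for an infinite
cardinal $\nu<\kappa$.
\end{enumerate}
Then the norm of $X$ can be approximated, uniformly on bounded sets, by
equivalent norms for which the only weak$^\ast$ homeomorphisms of the
dual ball onto itself are $\mathrm{id}$ and $-\mathrm{id}$.
\end{theorem}

\begin{corollary}\label{examples}
Each of the following spaces has an equivalent norm for which
$\pm\mathrm{id}$ are the only weak$^\ast$ homeomorphisms of the dual
ball:
\begin{enumerate}
\item every nonseparable weakly compactly generated (WCG) space;
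\item every nonseparable $L_1(\mu)$, in particular $\ell_1(\Gamma)$ for
uncountable $\Gamma$;
\item $\ell_\infty(\Gamma)$ for every infinite $\Gamma$;
\item under Martin's Maximum, every Banach space of density $\aleph_1$.
\end{enumerate}
\end{corollary}

Proof: A WCG space has a fundamental biorthogonal system, and its norm
can be approximated by norms with strictly convex duals \cite{AL,HMVZ}.
Every $L_1(\mu)$ is an $\ell_1$-sum of WCG spaces. So (b) gives (1) and
(2). The space $\ell_\infty(\Gamma)$ has density $2^{|\Gamma|}$ and a
fundamental biorthogonal system \cite[Chapter 4]{HMVZ}, so (c) gives
(3). Under Martin's Maximum every space of density $\aleph_1$ has such a
system \cite{T} (see also \cite{DHR}), so (a) gives (4).$\qed$\\

Our second theorem needs no renorming. The \emph{dual Kadec-Klee
property} says that a weak$^\ast$ convergent sequence converges in norm
whenever its norms tend to the norm of its limit. It turns out that the
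direct sum structure in the examples of \cite{A} is unnecessary.

\begin{theorem}\label{kadec}
Let $Y$ be a nonseparable Banach space with the dual Kadec-Klee
property, let $X$ be any Banach space, and let
$f:B_{X^\ast}\To B_{Y^\ast}$ be a weak$^\ast$ homeomorphism. Then $f$ is
norm continuous at every point of the open unit ball. If $X$ also has
the dual Kadec-Klee property and $B_{X^\ast}$ is weak$^\ast$
sequentially compact, then $f$ is norm continuous everywhere.
\end{theorem}

The full conclusion holds whenever $X$ and $Y$ are nonseparable and the
weak$^\ast$ and norm topologies agree on both dual spheres, since such
spaces are Asplund and so have sequentially compact dual balls. This
includes all nonseparable uniformly smooth spaces, such as $L_p(\mu)$
and the Schatten classes for $1<p<\infty$, with their usual norms.

The natural final form of Theorem~\ref{main} would be that \emph{every}
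nonseparable Banach space has such a norm. We do not prove this. Spaces
without a fundamental biorthogonal system remain open, as do singular
densities not covered by (b) or (c).

Jarosz \cite{J} proved that every Banach space can be renormed to have
only trivial \emph{linear isometries}. Topological rigidity is harder to
obtain, because large changes of shape may be invisible in the weak
topology. For instance, the ball of a nonseparable Hilbert space is
homeomorphic to its positive part and to its product with the Hilbert
cube \cite{A3}. Non-homeomorphic weakly compact convex sets were
constructed in \cite{CL,AK,A2}, but we know of no earlier infinite
dimensional dual ball with finitely many homeomorphisms. Like
\cite{A,AK,A2}, we study the fibers of the quotient maps provided by
Shchepin's spectral theorem \cite{S}. Labelling pieces of a structure by
ladders on disjoint stationary sets is a familiar device from Shelah's
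non-structure theory \cite{Sh}. Our pieces are in the spirit of the
nonmetrizable example of Corson and Lindenstrauss \cite{CL}.

The plan is to attach to the dual ball a dense family of small faces,
each with its own stationary set, which can be read from the fibers. The
difficulty is that the original ball may have fibers that imitate those
of the new faces. We overcome it by looking at a quotient and a closed
subset at the same time, and by first enlarging the ball so that all its
fibers leaving that subset are large.

\section{Spectral theory}

Topological terms in a dual space refer to the weak$^\ast$ topology,
except that \emph{interior} means norm interior. The letters $x,y,z$
denote functionals and $u,w$ denote vectors. A \emph{ball} of $X^\ast$
is a compact convex symmetric set with nonempty interior, that is, the
dual unit ball of an equivalent norm.

We express spectral arguments through elementary submodels \cite{D}. A
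\emph{model} is a set $M\prec H(\theta)$, with $\theta$ a large regular
cardinal, that has the spaces under discussion as elements. Write
$x\sim y$ if $x$ and $y$ agree on $X\cap M$. If $C\subset X^\ast$ is
compact and convex, the \emph{fiber} of $x$ in $C$ is
$\{y\in C:y\sim x\}$. For $C\in M$ put
$$C^M=\overline{C\cap M}.$$

\begin{lemma}\label{spectral}
Let $C\subset X^\ast$ and $D\subset Y^\ast$ be compact convex sets in
$M$.
\begin{enumerate}
\item $C^M$ is convex and meets the fiber of every point of $C$.
\item A homeomorphism $f:C\To D$ that belongs to $M$ maps $C^M$ onto
$D^M$ and fibers onto fibers.
\item If $C$ is a ball and $|M|<\operatorname{dens}X$, then the fiber of
each interior point has weight $\operatorname{dens}X$.
\end{enumerate}
\end{lemma}

Proof: (1) The set $C\cap M$ is closed under rational convex
combinations. Given $x\in C$, finitely many $u\in X\cap M$ and rational
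intervals around the numbers $x(u)$, elementarity gives a point of
$C\cap M$ with values in those intervals. Now use compactness.

(2) We have $f(C\cap M)=D\cap M$. For $w\in Y\cap M$, the continuous
function $x\mapsto f(x)(w)$ depends only on the values of $x$ on a
countable subset of $X$, by the Stone-Weierstrass theorem. This subset
can be chosen in $M$, and then it is contained in $M$. So $x\sim y$
implies $f(x)\sim f(y)$. The same applies to $f^{-1}$.

(3) The fiber contains a homothetic copy of the dual ball of
$X/\overline{X\cap M}$, and this quotient has the same density as
$X$.$\qed$\\

Proof of Theorem~\ref{kadec}: By the hypothesis on $Y$, a sequence in
$B_{Y^\ast}$ that weak$^\ast$ converges to a point of the sphere
converges in norm. Let $x_n\to x$ in norm in $B_{X^\ast}$, and take a
countable model $M$ containing $f$, $x$ and $(x_n)$. Each functional in
$M$ is normed by the vectors in $M$.

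Suppose that $\|x\|<1$. As $Y$ is nonseparable, there is $y'\sim f(x)$
with $\|y'\|=1$. Then $x'=f^{-1}(y')\sim x$. Put
$t_n=\|x_n-x\|/(1-\|x\|)$ and, for $n$ so large that $t_n\leq1$,
$$x_n'=x_n+(1-t_n)(x'-x)=(1-t_n)x'+\big(t_nx+x_n-x\big).$$
Then $\|x_n'\|\leq 1$, $x_n'\sim x_n$ and $x_n'\to x'$. So
$f(x_n')\to y'$ weak$^\ast$, and hence in norm. Since
$f(x_n)-f(x)\sim f(x_n')-y'$, we get
$$\|f(x_n)-f(x)\|\leq\|f(x_n')-y'\|\To 0.$$

Now suppose that $\|x\|=1$ and that the additional hypotheses hold. The
fiber of $x$ lies in the sphere and is sequentially compact. So it is
norm compact, and hence metrizable. By Lemma~\ref{spectral}(2) and (3),
$\|f(x)\|=1$, and therefore $f(x_n)\to f(x)$ in norm.$\qed$

\section{Thick fibers}

From now on $X$ is as in Theorem~\ref{main} and $0<\eps\leq1$. The
fundamental system has cardinality $\kappa$. We write it as
$(e_\alpha,e_\alpha^\ast)_{\alpha<\kappa}$, with
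$\|e_\alpha^\ast\|=1$. We call $x(\alpha):=x(e_\alpha)$ the
\emph{coordinates} of $x\in X^\ast$, and $x|_A$ denotes their
restriction to $A\subset\kappa$. On bounded sets the weak$^\ast$
topology is that of coordinatewise convergence. For a model $M$
containing the system, $x\sim y$ means that
$x|_{\kappa\cap M}=y|_{\kappa\cap M}$. We shall use the compact convex
sets
$$Z(A)=\Big\{\sum_{\alpha\in A}t_\alpha e_\alpha^\ast:
\sum|t_\alpha|\leq1\Big\}.$$

If $\kappa$ is regular, let $\Lambda=\{\kappa\}$ and $\mu(\kappa)=1$. If
$\kappa$ is singular, let $\Lambda$ be the set of successor cardinals
$\lambda$ with $\nu<\lambda<\kappa$, where $\nu=\omega$ in case (b), and
let $\mu(\lambda)$ be the predecessor of $\lambda$. In both cases
$\mu(\lambda)<\lambda$, and $\mu(\lambda')\geq\lambda$ whenever
$\lambda<\lambda'$ are in $\Lambda$.

For $\lambda\in\Lambda$, a \emph{$\lambda$-model} is a model $M$ such
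that $\lambda\in M$, $|M|<\lambda$ and $M\cap\lambda$ is an ordinal.
Every element of $M$ of cardinality less than $\lambda$ is then a subset
of $M$. For each stationary $S\subset\lambda$ there is a $\lambda$-model
with $M\cap\lambda\in S$ that contains any given finite list of objects.

Given a $\lambda$-model, we say that $x\in C$ is \emph{thick in $C$} if
its fiber in $C$ has weight at least $\lambda$. For a ball $K$ we have:
\begin{enumerate}
\item[(T1)] Interior points of $K$ are thick in $K$.
\item[(T2)] If $z$ is thick in some $C\subset K$, $y\in K$ and
$0<t\leq1$, then every $x\in K$ with $x\sim tz+(1-t)y$ is thick in $K$.
\end{enumerate}
The first is Lemma~\ref{spectral}(3). In the second, the fiber of $x$
contains a homothetic copy of the fiber of $z$ in $C$.

The next lemma is the only place where (a), (b) or (c) is used.

\begin{lemma}\label{full}
There is a ball $B$ with $B_{X^\ast}\subset B\subset(1+\eps)B_{X^\ast}$
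such that, for every $\lambda\in\Lambda$ and every $\lambda$-model $M$
containing the objects used to define $B$, all points of
$B\setminus B^M$ are thick in $B$.
\end{lemma}

Proof: Suppose first that $\kappa$ is regular. Let
$\{x_\gamma:\gamma<\kappa\}$ be dense in $B_{X^\ast}$, and let
$D_\alpha=\cconv\{\pm x_\gamma:\gamma\leq\alpha\}$. Define
$$B=\cconv\Big(B_{X^\ast}\cup\bigcup_{\alpha<\kappa}
(D_\alpha\pm\eps e_\alpha^\ast)\Big).$$
Let $\delta=M\cap\kappa$. Then $B=\conv(B'\cup B'')$, where $B'$ is the
closed convex hull of the sets $D_\alpha\pm\eps e_\alpha^\ast$ with
$\alpha<\delta$, and $B''$ is that of $B_{X^\ast}$ and the remaining
sets. We have $B'\subset B^M$, because $x_\gamma,e_\gamma^\ast\in M$ for
$\gamma<\delta$. Each point of $B''$ is equivalent to a point of
$B_{X^\ast}$. As in Lemma~\ref{spectral}(1), it is then equivalent to
some $y\in D_\delta$. Its fiber in $B$ thus contains the discrete set
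$\{y+\eps e_\alpha^\ast:\delta\leq\alpha<\kappa\}$, so it is thick. A
point of $B\setminus B^M$ is not in $B'$, so it is thick by (T2).

If $\kappa$ is singular we take $B=B_{X^\ast}$. In case (c), the
rational absolutely convex combinations of the evaluation functionals
form a dense subset of $B$ of size at most $\nu<\lambda$. Hence $B^M=B$.

In case (b), $B=\prod_{i\in J}B_i$, where $B_i$ is the strictly convex
dual ball of a nonzero space $X_i$. If $J\not\subset M$, then
$|J\setminus M|\geq\lambda$ and every fiber contains a copy of
$[0,1]^\lambda$. If $J\subset M$, then $B^M=\prod B_i^M$, so a point
$x\notin B^M$ has a component $x_i\notin B_i^M$. Choose $y_i\in B_i^M$
with $y_i\sim x_i$. As $y_i\neq x_i$, the set $X_i\cap M$ is not dense
in $X_i$, so $\operatorname{dens}X_i\geq\lambda$. The midpoint of $x_i$
and $y_i$ is interior to $B_i$. By Lemma~\ref{spectral}(3), $x_i$ is
thick in $B_i$, and so $x$ is thick in $B$.$\qed$\\

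From now on we use the norm whose dual ball is $B$, and we rescale the
system so that again $\|e_\alpha^\ast\|=1$.

For each $\lambda\in\Lambda$ use Solovay's theorem to partition
$\{\delta<\lambda:\operatorname{cf}\delta=\omega\}$ into $\lambda$
stationary sets. A \emph{label} is a pair $(\lambda,S)$ with $S$ in this
partition. There are $\kappa$ labels.

Given a label $(\lambda,S)$, choose for each $\delta\in S$ an increasing
sequence $\sigma_\delta\in\lambda^\omega$ with supremum $\delta$. Let
$I$ be the disjoint union of $\lambda^{<\omega}$ and
$S\times\mu(\lambda)$, identified with some subset of $\kappa$. For
$\sigma\in\lambda^{\leq\omega}$ put
$b_\sigma=\sum_{k}2^{-k}e^\ast_{\sigma|k}$, where $k$ runs over the
positive integers not exceeding the length of $\sigma$. Define
$P(\lambda,S)\subset 2Z(I)$ as the closed convex hull of the
\emph{generators}
$$b_\tau\quad(\tau\in\lambda^{<\omega}),\qquad
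b_{\sigma_\delta}+e^\ast_{(\delta,i)}\quad
(\delta\in S,\ i<\mu(\lambda)).$$

\begin{lemma}\label{label}
Let $P=P(\lambda',S)$ and let $M$ be a $\lambda$-model containing the
objects used to define $P$. Then the points of $P^M$ have no nonzero
coordinates outside $M$. Moreover:
\begin{enumerate}
\item If $\lambda'=\lambda$ and $M\cap\lambda\in S$, then $P$ has a
point that is not thick in $P$ and has a nonzero coordinate outside $M$.
\item In all other cases, every point of $P\setminus P^M$ is thick in
$P$.
\end{enumerate}
\end{lemma}

Proof: A point of $P\cap M$ has countable support, which is therefore
contained in $M$. This gives the first assertion. Write
$\mu=\mu(\lambda')$.

(1) Let $\delta=M\cap\lambda$ and
$p=b_{\sigma_\delta}+e^\ast_{(\delta,0)}$. Note that
$(\delta,0)\notin M$, while $\sigma_\delta|k\in M$ for all $k$. Let $A$
consist of $\{\delta\}\times\mu$ and the finite initial segments of
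$\sigma_\delta$. For $j\in I\setminus A$ there is $k\geq1$ such that no
generator has both coordinates $j$ and $\sigma_\delta|k$ nonzero. Hence
$$0\leq x(j)\leq 1-2^kx(\sigma_\delta|k)\qquad(x\in P).$$
So all points in the fiber of $p$ are supported by $A$, and
$|A|<\lambda$.

(2) Let $p\in P\setminus P^M$. By Lemma~\ref{spectral}(1) and the first
assertion, $p(j)\neq0$ for some $j\in I\setminus M$. In particular
$\lambda'\geq\lambda$, since otherwise $I\subset M$. We can write
$p=tz+(1-t)y$, with $t>0$, $y\in P$, and $z$ in the closed convex hull
of the generators whose $j$-th coordinate is nonzero. It is enough to
show that $z$ is thick in $P$. Let $\sigma=j$ if $j$ is a finite
sequence, and $\sigma=\sigma_\delta$ if $j=(\delta,i)$.

Suppose that some term of $\sigma$ is outside $M$. Let $\tau$ be the
longest initial segment of $\sigma$ with all terms in $M$. Every
generator with nonzero $j$-th coordinate is equivalent to $b_\tau$, so
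$z\sim b_\tau$. The fiber of $z$ then contains the discrete set
$\{b_{\tau^\frown\beta}:\beta\in\lambda'\setminus M\}$, which has size
$\lambda'$.

Suppose that all terms of $\sigma$ are in $M$. As $j\notin M$, we have
$j=(\delta,i)$ and $z=b_{\sigma_\delta}+e_j^\ast$. If $\lambda'=\lambda$,
then $\delta\leq M\cap\lambda$, and equality is excluded since we are
not in case (1). So $\delta\in M$ and $i\in\mu\subset M$, contradicting
$j\notin M$. Thus $\lambda'>\lambda$ and $\mu\geq\lambda$. The fiber of
$z$ contains the discrete set
$\{b_{\sigma_\delta}+e^\ast_{(\delta,i')}:i'\in\mu\setminus M\}$, which
has size $\mu$.$\qed$

\section{The new ball}

Let $\eps_n=2^{-n-1}\eps$ for $n\geq 1$. Partition $\kappa$ into sets
$\Gamma_0,\Gamma_1,\dots$ of size $\kappa$, and write
$\Gamma_{<n}=\bigcup_{m<n}\Gamma_m$. A \emph{task of rank $n\geq1$} is a
triple $\xi=(n,\Phi,q)$, where $\Phi\subset\Gamma_{<n}$ is finite and
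nonempty and $q\in\mathbb Q^\Phi$. To each task $\xi$ of rank $n$ assign:
\begin{itemize}
\item a set $A_\xi\subset\Gamma_n$ of size $\kappa$ and an element
$\alpha_\xi\in A_\xi$, the sets $A_\xi$ being pairwise disjoint;
\item a label $(\lambda_\xi,S_\xi)$, different for different tasks;
\item a copy $P_\xi$ of $P(\lambda_\xi,S_\xi)$ whose index set is
contained in $A_\xi\setminus\{\alpha_\xi\}$.
\end{itemize}

We define balls $B=K_1\subset K_2\subset\cdots\subset(1+\eps)B$. Suppose
that $K_n$ is given. Call $\xi=(n,\Phi,q)$ \emph{active} if $q$ is
interior to $K_n|_\Phi$ in $\mathbb R^\Phi$. Fix such a task; we drop
the subscript $\xi$ when no confusion is possible. The concave function
$q'\mapsto\max\{x(\alpha):x\in K_n,\ x|_\Phi=q'\}$ has a supergradient
at $q$. So there are $a\in K_n$ with $a|_\Phi=q$, and
$u=e_\alpha+\sum_{\beta\in\Phi}c_\beta e_\beta$, such that
$$h:=a(u)=\max\{x(u):x\in K_n\}.$$
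We have $h\geq e_\alpha^\ast(u)=1$. Put
\begin{gather*}
r=\frac{\eps_n}{4h},\qquad s=\frac{r\eps_n^2}{8},\qquad
v=(1-2r)a+\eps_ne_\alpha^\ast,\\
C=v+r(B\cap\ker u),\qquad G=v+s(e_\alpha^\ast+P),\qquad
H=\conv(C\cup G),
\end{gather*}
where $\ker u=\{x:x(u)=0\}$. Thus $u$ takes the constant value
$v(u)=h+\eps_n/2$ on the disc $C$, and the constant value $v(u)+s$ on
$G$. Also $\|v-a\|\leq2\eps_n$, $G\subset v+3sB$, and
\begin{equation}\label{piece}
H\subset v+\eps_nB,\qquad H\subset(1-r)K_n+2\eps_nZ(A_\xi).
\end{equation}
Let $T_n$ be the union of $K_n$ and all the sets $\pm H_\xi$ with $\xi$
active of rank $n$, and let $K_{n+1}=\cconv\,T_n$. Then
$K_{n+1}\subset K_n+2\eps_nB$, and $\sum 2\eps_n=\eps$. The ball we are
looking for is
$$K=\overline{\bigcup_nK_n},\qquad B\subset K\subset(1+\eps)B\subset2B.$$

From now on all tasks mentioned are active. By \eqref{piece} and
induction,
\begin{equation}\label{restrict}
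K|_{\Gamma_{<n}}=K_n|_{\Gamma_{<n}}\qquad(n\geq1).
\end{equation}
If $\zeta\neq\xi$ has rank at least that of $\xi$, then $u_\xi$ vanishes
on $Z(A_\zeta)$. So for $\xi$ of rank $n$ we have
$H_\xi=\{x\in T_n:x(u_\xi)>h_\xi\}$, and consequently
\begin{equation}\label{split}
K_{n+1}=\conv(H_\xi\cup R_\xi),\quad\text{where }
R_\xi=\cconv(T_n\setminus H_\xi)\subset\{x:x(u_\xi)\leq h_\xi\}.
\end{equation}

\begin{lemma}\label{decomposition}
Every point of $K_{n+1}$ is a countable convex combination of points of
$T_n$.
\end{lemma}

Proof: If a net in $T_n$ eventually leaves each set $\pm H_\xi$, then by
\eqref{piece} it differs from a net in $K_n$ by a net tending to $0$. So
$T_n$ is compact, and each point of $K_{n+1}$ is the barycenter of a
Radon probability on $T_n$. The sets $\pm H_\xi$ are pairwise disjoint,
relatively open in $T_n$, and disjoint from $K_n$. By inner regularity
the measure is carried by $K_n$ and countably many of them. All these
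sets are compact and convex, so they contain the barycenters of the
corresponding normalized restrictions.$\qed$\\

For $\xi$ of rank $n$, consider the slice
$$V_\xi=\{x\in K:x(u_\xi)>v_\xi(u_\xi)-\eps_n^2\}\supset G_\xi.$$

\begin{lemma}\label{slices}
\begin{enumerate}
\item Every nonempty relatively open subset of $K$ contains some
$V_\xi$.
\item If $g\in G_\xi$ and $x\in K\setminus V_\xi$, then the segment
$[g,x]$ meets the interior of $K$.
\item $G_\xi=\{x\in K:x(u_\xi)\geq v_\xi(u_\xi)+s_\xi\}$.
\end{enumerate}
\end{lemma}

Proof: Let $\xi=(n,\Phi,q)$.

(1) Let $x\in V_\xi$. By \eqref{restrict} and \eqref{split}, $x$ agrees
on $\Gamma_{<n+1}$ with a point $x'=(1-t)y+tz$, where $y\in H$ and
$z\in R$. Then
$$v(u)-\eps_n^2<x(u)\leq v(u)+s-t\eps_n/2,$$
so $t\leq4\eps_n$. Hence
$\|x'-a\|\leq\|y-v\|+\|v-a\|+4t\leq19\eps_n$, and
\begin{equation}\label{near}
|x(\beta)-q(\beta)|\leq19\eps_n\|e_\beta\|
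\qquad(x\in V_\xi,\ \beta\in\Phi).
\end{equation}
Now consider a nonempty basic open set $U=\{x\in K:x|_\Phi\in O\}$, with
$\Phi$ finite and nonempty and $O\subset\mathbb R^\Phi$ open. It meets
some $K_m$. The convex set $K_m|_\Phi$ is a neighborhood of $0$, so $O$
contains a rational point $q$ of its interior. For all large $n$, the
triple $\xi=(n,\Phi,q)$ is an active task, and $V_\xi\subset U$ by
\eqref{near}.

(2) Let $y\in[g,x]$ be the point with $y(u)=v(u)$. Since
$g(u)-x(u)\geq\eps_n^2$ and $\|g-x\|\leq4$, we have
$\|y-v\|\leq 3s+4s/\eps_n^2<r$. So $y$ is interior to $C$ relative to
the hyperplane $v+\ker u$. The points $0$ and $g$ lie strictly on
opposite sides of this hyperplane. Thus $y$ is interior to
$\conv(C\cup\{0,g\})\subset K$.

(3) By \eqref{split} the equality holds with $K_{n+1}$ in place of $K$.
Suppose that it holds for $K_m$, where $m>n$. By \eqref{piece}, $u$ is
at most $(1-r_\zeta)(v(u)+s)$ on $\pm H_\zeta$ for each $\zeta$ of rank
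$m$. So it holds for $K_{m+1}$, by Lemma~\ref{decomposition}. Finally,
let $x\in K$ satisfy $x(u)\geq v(u)+s$. For each $m>n$, \eqref{restrict}
gives $x_m\in K_m$ that agrees with $x$ on $\Gamma_{<m}$. Then
$x_m\in G$ and $x_m\to x$, so $x\in G$.$\qed$

\section{Exceptional points}

Fix a task $\xi$ and let $\lambda=\lambda_\xi$. Let $M$ be a
$\lambda$-model that contains $\xi$ and the whole construction above,
and satisfies $M\cap\lambda\in S_\xi$. If a task $\zeta$ is in $M$, then
so are all the objects attached to it. If $\zeta\notin M$, then
$A_\zeta\cap M=\emptyset$, because $\zeta$ is determined by any element
of $A_\zeta$.

Call $x\in K$ \emph{exceptional} if $x\notin K^M$ and $x$ is not thick
in $K$. We show that exceptional points exist and that they reveal the
position of $\pm V_\xi$.

\begin{lemma}\label{exists}
$G_\xi$ contains an exceptional point.
\end{lemma}

Proof: Let $n$ be the rank of $\xi$. By Lemma~\ref{label}(1) there are
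$p\in P$, not thick in $P$, and $j\in A_\xi\setminus M$ with
$p(j)\neq0$. Let $g=v+s(e_\alpha^\ast+p)$. Since $u\in M$,
Lemma~\ref{slices}(3) shows that the fiber of $g$ in $K$ lies in $G$. It
is therefore a homothetic copy of the fiber of $p$ in $P$, and $g$ is
not thick in $K$.

Let $x\in K\cap M$. By \eqref{restrict} and \eqref{split}, $x$ agrees on
$\Gamma_{<n+1}$ with a point $(1-t)y+tz$, where $y\in G$ and
$z\in\conv(C\cup R)$. By elementarity we may take $y\in M$, and then
$y(j)=v(j)$ by the first assertion of Lemma~\ref{label}. As
$z(u)\leq v(u)$, we have $ts\leq v(u)+s-x(u)$. Therefore
$$|x(j)-v(j)|\leq4t\|e_j\|\leq
\frac{4\|e_j\|}{s}\big(v(u)+s-x(u)\big).$$
By continuity, the inequality between the outer terms holds for all
$x\in K^M$. It fails for $x=g$, so $g\notin K^M$.$\qed$

\begin{lemma}\label{hull}
Let $L=\conv(K^M\cup G_\xi\cup-G_\xi)$. Every point of $K\setminus L$ is
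thick in $K$.
\end{lemma}

Proof: We first consider a point $z\notin L$ that belongs to $B$ or to
one of the sets $\pm C_\zeta$, $\pm G_\zeta$. By symmetry we may ignore
the signs. There are four cases.
\begin{itemize}
\item $z\in B$. Then $z\notin B^M$, so $z$ is thick by
Lemma~\ref{full}.

\item $z\in H_\zeta$ with $\zeta\notin M$. By \eqref{piece}, $z$ is
equivalent to a point of $(1-r_\zeta)K$, so it is thick by (T1).

\item $z=v_\zeta+s_\zeta(e^\ast_{\alpha_\zeta}+p)\in G_\zeta$ with
$\zeta\in M$. Then $\zeta\neq\xi$ and $p\notin P_\zeta^M$. Either
$\lambda_\zeta\neq\lambda$ or $S_\zeta\cap S_\xi=\emptyset$. So $p$ is
thick in $P_\zeta$ by Lemma~\ref{label}(2), and $z$ is thick.

\item $z=v_\zeta+r_\zeta b\in C_\zeta$ with $\zeta\in M$. Suppose that
$b$ is the limit of a net $(b_i)$ in $B\cap M$. As $b(u_\zeta)=0$, it is
also the limit of the points
$$\frac{b_i-b_i(u_\zeta)e^\ast_{\alpha_\zeta}}{1+|b_i(u_\zeta)|}
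\in B\cap\ker u_\zeta\cap M,$$
which gives the contradiction $z\in K^M$. So $b\notin B^M$, and $b$ is
thick in $B$. Its fiber lies in $\ker u_\zeta$, because $u_\zeta\in M$.
Hence $z$ is thick.
\end{itemize}

Now let $x\in K\setminus L$. The set $L$ is compact and convex, so there
is a finite linear combination $w$ of the vectors $e_\beta$ with
$$x(w)>c:=\max\{y(w):y\in L\}\geq0.$$
Every $y\in\bigcup_nK_n$ with $y(w)>c$ is thick in $K$. Indeed, repeated
use of Lemma~\ref{decomposition} writes $y$ as a countable convex
combination of points of $B$ and of the sets $\pm C_\zeta$,
$\pm G_\zeta$. One of these points $z$ has positive coefficient and
satisfies $z(w)>c$. It is thick by the above, and (T2) applies.

Choose $n$ so that the support of $w$ lies in $\Gamma_{<n}$ and
$c+\eps_n\|w\|<x(w)$. Let $E$ be the closed convex hull of $0$ and the
sets $\pm H_\zeta$ with $\zeta\in M$ of rank at least $n$. For these
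$\zeta$ we have $\pm v_\zeta\in K\cap M$, so \eqref{piece} gives
$z(w)\leq c+\eps_n\|w\|<x(w)$ for all $z\in E$.

Let $\Delta$ be the union of $\kappa\cap M$ and the support of $w$. If
$\zeta\notin M$ has rank $m\geq n$, then $A_\zeta\cap\Delta=\emptyset$,
so $H_\zeta|_\Delta\subset K_m|_\Delta$. By induction on $m\geq n$ we
obtain $K_m|_\Delta\subset\conv(K_n\cup E)|_\Delta$, and by compactness
the same inclusion holds for $K$. Thus $x$ agrees on $\Delta$ with a
point $ty+(1-t)z$, where $y\in K_n$ and $z\in E$. Evaluating at $w$
gives $t>0$ and $y(w)>c$. So $y$ is thick, and $x$ is thick by
(T2).$\qed$

\begin{lemma}\label{location}
Every exceptional point belongs to $V_\xi\cup-V_\xi$.
\end{lemma}

Proof: An exceptional point $x$ lies in $L\setminus K^M$, by
Lemma~\ref{hull}. After a change of sign, $x=tg+(1-t)y$ with
$g\in G_\xi$, $y\in K$ and $t>0$. If $x\notin V_\xi$, then
Lemma~\ref{slices}(2) gives an interior point $t'g+(1-t')y$ of $K$ with
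$t'\geq t$. The point $x$ is a convex combination of this point and $y$,
with coefficient $t/t'>0$ on the former. So $x$ is interior,
contradicting (T1).$\qed$\\

Proof of Theorem~\ref{main}: The ball $K$ lies between the original dual
ball and its multiple by $(1+\eps)^2$. Let $f:K\To K$ be a
homeomorphism, and suppose that $f(x)\notin\{x,-x\}$ for some $x$. Then
$x$ has an open neighborhood $U$ in $K$ with
$f(U)\cap(U\cup-U)=\emptyset$. By Lemma~\ref{slices}(1) there is a task
$\xi$ with $V_\xi\subset U$. Choose $M$ as at the beginning of this
section, with $f\in M$. By Lemma~\ref{spectral}(2), $f$ maps exceptional
points to exceptional points. Lemma~\ref{exists} gives an exceptional
point $g\in V_\xi\subset U$, and Lemma~\ref{location} gives
$f(g)\in U\cup-U$. This is a contradiction.

So the connected set $K\setminus\{0\}$ is the disjoint union of its
relatively closed subsets $\{x:f(x)=x\}$ and $\{x:f(x)=-x\}$. One of
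them is empty, and $f=\pm\mathrm{id}$.$\qed$\\

The sets $-H_\xi$ were added only to make $K$ symmetric. If they are
omitted, the same proof gives a compact convex set with nonempty
interior whose only homeomorphism is the identity. In particular, every
nonseparable Hilbert space contains a closed bounded convex body that is
topologically rigid in the weak topology.

\end{document}
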